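\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Scalar curvature and the Thurston norm]{Scalar curvature and the Thurston norm without minimal spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bray and Stern bounded the Thurston norm of an arbitrary closed, oriented three-manifold in terms of the harmonic norm and the scalar curvature, by cutting the manifold along the minimal spheres of Meeks and Yau. We give a short proof of their theorem, including its rigidity statement, in which minimal surface theory is replaced by an orthogonal projection in the space of harmonic one-forms. The same argument removes the topological hypothesis from their estimate for manifolds with mean convex boundary. We also derive their level set formula, as an equality, by a single passage to the limit.
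\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on scalar curvature restrict the topology of a three-manifold. The classical proofs of such restrictions use either the Dirac operator \cite{Lich,GL} or stable minimal surfaces \cite{SY}. A sharp quantitative version is due to Kronheimer and Mrowka \cite{KM}, who used the Seiberg--Witten equations to show that, on a closed, oriented, irreducible three-manifold $M$,
\begin{equation}\label{km}
4\pi\|\alpha\|_{Th}\leq \|\alpha\|_H\|R_M^-\|_{L^2}\qquad\text{for all }\alpha\in H_2(M;\mathbb{Z}).
\end{equation}
Here $R_M^-=\max\{0,-R_M\}$ is the negative part of the scalar curvature, and the Thurston and harmonic norms are recalled below.

Stern \cite{St} deduced \eqref{km} from the Bochner formula and the Gauss--Bonnet theorem on the level sets of a harmonic map $M\to S^1$. Spherical components of the level sets contribute with the wrong sign, so his argument assumes that $M$ has no nonseparating spheres. Bray and Stern \cite{BS} removed this assumption. They extend Stern's formula to manifolds with boundary, cut $M$ along minimal spheres supplied by the geometric sphere theorem of Meeks and Yau \cite{MY}, and compare both norms before and after the cut.

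The main purpose of this paper is to give a simpler proof of their theorem (Theorem \ref{main.thm} below). We leave the manifold intact and change the homology class instead, subtracting its orthogonal projection onto the span of the spherical classes. No minimal surfaces are needed, and the closed case no longer passes through manifolds with boundary. Allowing a boundary costs little, however, so we allow one throughout and recover the other theorems of \cite{BS} as well.

Let $(N^3,g)$ be a smooth, compact, connected, oriented Riemannian manifold, with possibly empty boundary. Write $\nu$ for the outward unit normal and $H_{\partial N}=\tr_{\partial N}(D\nu)$ for the mean curvature. Let $\mathcal{H}$ be the space of smooth one-forms $h$ satisfying
\begin{equation}\label{harm}
dh=d^*h=0\ \text{ on }N,\qquad \langle h,\nu\rangle=0\ \text{ on }\partial N,
\end{equation}
with the $L^2$ inner product $(\cdot,\cdot)$ and norm $\|\cdot\|_H$. Hodge theory and Poincar\'e--Lefschetz duality give isomorphisms
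\[
\mathcal{H}\cong H^1(N;\mathbb{R})\cong H_2(N,\partial N;\mathbb{R}),
\]
and \emph{we identify a homology class with its harmonic form}. The integral classes make up a full lattice $\Lambda\subset\mathcal{H}$. Each $\alpha\in\Lambda$ is the differential $du$ of an energy-minimizing map $u:N\to S^1=\mathbb{R}/\mathbb{Z}$, and is represented by every regular level set $\Sigma_\theta=u^{-1}\{\theta\}$, co-oriented by $du$.

The analytic input is the following formula.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{BS}}]\label{id.thm}
Let $u:N\to S^1$ be a map such that $h=du$ satisfies \eqref{harm}. Then
\begin{equation}\label{main.id}
2\pi\int_{S^1}\chi(\Sigma_\theta)=\int_{S^1}\left(\int_{\Sigma_\theta}\frac12\left(\frac{|\Hess u|^2}{|du|^2}+R_N\right)+\int_{\partial\Sigma_\theta}H_{\partial N}\right),
\end{equation}
and all the integrals converge absolutely.
\end{theorem}

\begin{remark}
Bray and Stern prove the inequality $\geq$ in \eqref{main.id}. The pointwise computations in our proof are those of \cite{St,BS}; only the treatment of critical points differs. Those papers remove a neighborhood of the critical values, estimate the resulting error, and take two successive limits. We take one limit, by dominated convergence. The dominating function comes from the refined Kato inequality, which Agostiniani, Mazzieri and Oronzio \cite{AMO} use to the same effect for Green's functions.
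\end{remark}

All surfaces below are compact, oriented and properly embedded. For a surface $\Sigma$, let $\chi_-(\Sigma)$ be the sum of $\max\{0,-\chi(\Gamma)\}$ over its components $\Gamma$. The \emph{Thurston norm} $\|\alpha\|_{Th}$ of $\alpha\in\Lambda$ is the least value of $\chi_-$ on a surface representing $\alpha$. We use its basic property, which is proved by cutting and pasting surfaces \cite[Theorem 1]{Th}: \emph{on every compact, oriented three-manifold, $\|\cdot\|_{Th}$ extends to a seminorm on $H_2(N,\partial N;\mathbb{R})$.}

Let $\mathcal{S}\subset\mathcal{H}$ be the real span of the classes of spheres and disks, and let $P:\mathcal{H}\to\mathcal{S}$ be the orthogonal projection. The seminorm $\|\cdot\|_{Th}$ vanishes on $\mathcal{S}$, so
\begin{equation}\label{proj}
\|\alpha-P\alpha\|_{Th}=\|\alpha\|_{Th},\qquad \|\alpha-P\alpha\|_H\leq\|\alpha\|_H.
\end{equation}
Our basic estimate requires no hypothesis on the topology of $N$.

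\begin{theorem}\label{proj.thm}
For every $\alpha\in\mathcal{H}$, the form $h=\alpha-P\alpha$ satisfies
\[
4\pi\|\alpha\|_{Th}+\int_{\{h\neq0\}}\frac{|Dh|^2}{|h|}\leq-\int_NR_N|h|-2\int_{\partial N}H_{\partial N}|h|.
\]
\end{theorem}

The case $\mathcal{S}=0$ gives the estimate of Bray and Stern for manifolds with boundary.

\begin{corollary}[cf.\ {\cite[Theorem 1.3]{BS}}]\label{bdry.cor}
Suppose that all spheres and disks are trivial in $H_2(N,\partial N;\mathbb{Z})$. Then every nonzero $\alpha=du\in\Lambda$ satisfies
\[
4\pi\|\alpha\|_{Th}\leq\|du\|_{L^2(N)}\|R_N^-\|_{L^2(N)}+2\|du\|_{L^2(\partial N)}\|H_{\partial N}^-\|_{L^2(\partial N)}.
\]
If equality holds, then $N$ has a Riemannian covering by $\Sigma\times\mathbb{R}$, where $\Sigma$ is a compact surface whose Gauss curvature and boundary geodesic curvature are nonpositive constants.
\end{corollary}

The general case gives our main result. For closed $N$ it is \cite[Theorem 1.6]{BS}. For $\partial N\neq\varnothing$ it extends \cite[Corollary 1.4]{BS}, which assumes that all surfaces of genus zero are homologically trivial.

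\begin{theorem}\label{main.thm}
Suppose that $N$ is closed, or that $H_{\partial N}\geq0$. Then every $\alpha\in H_2(N,\partial N;\mathbb{Z})$ satisfies
\begin{equation}\label{main.est}
4\pi\|\alpha\|_{Th}\leq\|\alpha\|_H\|R_N^-\|_{L^2(N)}.
\end{equation}
If equality holds for a class that is not represented by a disjoint union of spheres and disks, then $N$ has a Riemannian covering by $\Sigma\times\mathbb{R}$, where $\Sigma$ is a compact surface of constant nonpositive curvature with geodesic boundary. The surface $\Sigma$ is closed when $N$ is.
\end{theorem}

The idea of the proof is as follows. As Stern observed, a harmonic form has positive flux through each component of each of its regular level sets. A form orthogonal to $\mathcal{S}$ has zero flux through every sphere and disk, so neither can occur as such a component. This does not finish the proof, because $\alpha-P\alpha$ may have irrational periods, in which case it defines no map to $S^1$. We therefore make the observation quantitative: for any integral class $\beta$, the average number of spheres and disks in a level set is at most $C\|P\beta\|_H$. The resulting inequality is homogeneous in $\beta$, so it extends to real classes, and its error term vanishes on $\mathcal{S}^\perp$. We are not aware of an earlier use of this argument.

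\section{Derivation of the level set formula}\label{id.sec}

We identify one-forms with vector fields. By \eqref{harm}, the tensor $Dh=\Hess u$ is symmetric and trace-free.

\begin{proof}[Proof of Theorem \ref{id.thm}]
For $\delta>0$, put $\varphi=(|h|^2+\delta)^{1/2}$, so that $d\varphi=D_hh/\varphi$. Along $\partial N$, differentiating $\langle h,\nu\rangle=0$ in the tangential direction $h$ gives $\langle D_hh,\nu\rangle=-\langle h,D_h\nu\rangle$. By the Bochner formula $\frac12\Delta|h|^2=|Dh|^2+\Ric(h,h)$, the identity $\int_N\Delta\varphi=\int_{\partial N}\partial_\nu\varphi$ therefore reads
\begin{equation}\label{green}
\int_N\left(\frac{|Dh|^2}{\varphi}-\frac{|D_hh|^2}{\varphi^3}+\frac{\Ric(h,h)}{\varphi}\right)+\int_{\partial N}\frac{\langle h,D_h\nu\rangle}{\varphi}=0.
\end{equation}
The last two integrands are bounded independently of $\delta$. The three eigenvalues of $Dh$ sum to zero, so each has square at most $\frac23|Dh|^2$. Hence
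\[
\frac13\,\frac{|Dh|^2}{\varphi}\leq\frac{|Dh|^2}{\varphi}-\frac{|D_hh|^2}{\varphi^3}\leq\frac{|Dh|^2}{\varphi}.
\]
By the lower bound and \eqref{green}, $\int_N|Dh|^2/\varphi$ stays bounded as $\delta\downarrow0$. Monotone convergence shows that $Dh=0$ almost everywhere on $\{h=0\}$, and that $|Dh|^2/|h|$ is integrable on $N_*=\{h\neq0\}$. By the upper bound, we may now apply dominated convergence in \eqref{green}. With $\eta=h/|h|$, this gives
\begin{equation}\label{limit}
\int_{N_*}\frac{|Dh|^2-|D_\eta h|^2+\Ric(h,h)}{|h|}+\int_{N_*\cap\partial N}|h|\langle\eta,D_\eta\nu\rangle=0.
\end{equation}

It remains to rewrite the two integrands. In $N_*$ the level sets have unit normal $\eta$ and second fundamental form $k=|h|^{-1}Dh|_{\eta^\perp}$. Setting $t=Dh(\eta,\eta)$, we have
\[
|h|\tr k=-t,\qquad |h|^2|k|^2=|Dh|^2-2|D_\eta h|^2+t^2.
\]
If $K$ is their Gauss curvature, the Gauss equation $2\Ric(\eta,\eta)=R_N-2K+(\tr k)^2-|k|^2$ becomes
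\[
|Dh|^2-|D_\eta h|^2+\Ric(h,h)=\tfrac12|Dh|^2+|h|^2\left(\tfrac12R_N-K\right).
\]
The level sets meet $\partial N$ orthogonally, with outward conormal $\nu$. So if $\tau$ is a unit tangent to their boundary, its geodesic curvature is $\kappa=\langle\tau,D_\tau\nu\rangle=H_{\partial N}-\langle\eta,D_\eta\nu\rangle$. Thus \eqref{limit} says that
\begin{equation}\label{bulk}
\int_{N_*}|h|K+\int_{N_*\cap\partial N}|h|\kappa=\frac12\int_{N_*}\left(\frac{|Dh|^2}{|h|}+R_N|h|\right)+\int_{\partial N}H_{\partial N}|h|,
\end{equation}
with every term integrable. Almost every $\theta$ is a regular value, by Sard's theorem, and $|d(u|_{\partial N})|=|h|$ by \eqref{harm}. The coarea formula on $N$ and on $\partial N$, together with the Gauss--Bonnet theorem, turns \eqref{bulk} into \eqref{main.id}.
\end{proof}

\section{Spheres, disks, and the Thurston norm}\label{proj.sec}

For every surface $\Gamma$ and every $\omega\in\mathcal{H}$, we have the flux formula
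\begin{equation}\label{flux}
\int_\Gamma*\omega=([\Gamma],\omega).
\end{equation}
Indeed, $*\omega$ is closed and pulls back to zero on $\partial N$, so the left side depends only on the class $[\Gamma]=du$. We may therefore replace $\Gamma$ by the level sets of $u$ and average over $\theta$, which gives $\int_N\langle du,\omega\rangle$ by the coarea formula.

The next lemma takes the place of the minimal spheres in \cite{BS}. Its first step, bounding a number of components by an area, is borrowed from \cite[Section 4]{St}.

\begin{lemma}\label{count.lem}
There is a constant $C=C(N,g)$ with the following property. Let $\beta=du\in\Lambda$, and for each regular value $\theta$ let $n(\theta)$ be the number of components of $\Sigma_\theta$ that are spheres or disks. Then
\[
\int_{S^1}n(\theta)\leq C\|P\beta\|_H.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a component of a regular level set, and put $\gamma=[\Gamma]\in\Lambda$. By \eqref{flux}, $(\gamma,\beta)=\int_\Gamma|\beta|>0$, so $\gamma\neq0$. Also
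\[
\|\gamma\|_H^2=\int_\Gamma*\gamma\leq\Area(\Gamma)\,\sup_N|\gamma|.
\]
All norms on the finite-dimensional space $\mathcal{H}$ are equivalent, and $\Lambda$ is discrete. Hence $\Area(\Gamma)\geq a$ for a constant $a=a(N,g)>0$.

Let $U$ be the union of all the sphere and disk components of all the regular level sets. Over the open set of regular values, $u$ is a locally trivial fibration, so $U$ is open and $n$ is locally constant. The form $\omega=\beta-P\beta$ is orthogonal to $\mathcal{S}$, so by \eqref{flux} it has zero flux through each of these components. The coarea formula gives
\[
\int_U\langle\beta,\omega\rangle=\int_{S^1}\int_{\Sigma_\theta\cap U}*\omega=0.
\]
Thus $\int_U|\beta|^2=\int_U\langle\beta,P\beta\rangle$, and so $\|\beta\|_{L^2(U)}\leq\|P\beta\|_H$. Using the coarea formula again,
\[
a\int_{S^1}n(\theta)\leq\int_{S^1}\Area(\Sigma_\theta\cap U)=\int_U|\beta|\leq\Vol(N)^{1/2}\|P\beta\|_H.\qedhere
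\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj.thm}]
For $\beta\in\mathcal{H}$, define
\[
F(\beta)=4\pi\|\beta\|_{Th}+\int_{\{\beta\neq0\}}\frac{|D\beta|^2}{|\beta|}+\int_NR_N|\beta|+2\int_{\partial N}H_{\partial N}|\beta|.
\]
Suppose first that $\beta=du\in\Lambda$. Spheres and disks are the only connected oriented surfaces of positive Euler characteristic, so every regular level set satisfies
\[
\|\beta\|_{Th}+\chi(\Sigma_\theta)\leq\chi_-(\Sigma_\theta)+\chi(\Sigma_\theta)\leq2n(\theta).
\]
By Theorem \ref{id.thm}, the three integrals in $F(\beta)$ add up to $4\pi\int_{S^1}\chi(\Sigma_\theta)$. Lemma \ref{count.lem} therefore yields
\begin{equation}\label{F.bd}
F(\beta)\leq8\pi C\|P\beta\|_H.
\end{equation}

Both sides of \eqref{F.bd} are positively homogeneous of degree one, so it holds for all rational classes, which are dense in $\mathcal{H}$. Since $\mathcal{H}$ is finite-dimensional, convergence in $\mathcal{H}$ implies $C^1$ convergence. Hence the term involving $D\beta$ is lower semicontinuous, by Fatou's lemma, and all the other terms are continuous. It follows that \eqref{F.bd} holds for every $\beta\in\mathcal{H}$.

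For $h=\alpha-P\alpha$ we have $Ph=0$, so $F(h)\leq0$. By \eqref{proj}, this is the assertion.
\end{proof}

To pass to $L^2$ norms and treat the equality cases, we record two standard consequences.

\begin{lemma}\label{cs.lem}
For $\alpha\in\mathcal{H}$ and $h=\alpha-P\alpha$,
\[
4\pi\|\alpha\|_{Th}\leq\|h\|_H\|R_N^-\|_{L^2(N)}+2\|h\|_{L^2(\partial N)}\|H_{\partial N}^-\|_{L^2(\partial N)}.
\]
If equality holds and $h\neq0$, then $h$ is parallel, and $R_N$ and $H_{\partial N}$ are nonpositive constants.
\end{lemma}

\begin{proof}
The inequality follows from Theorem \ref{proj.thm} and the Cauchy--Schwarz inequality. Equality forces $Dh=0$ on $\{h\neq0\}$. Then $|h|$ is locally constant on this set, which is therefore all of the connected manifold $N$. Equality also forces $R_N$ and $H_{\partial N}$ to be nonpositive and proportional to the constant $|h|$.
\end{proof}

\begin{lemma}\label{split.lem}
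If a nonzero $\alpha=du\in\Lambda$ is parallel, then $N$ has a Riemannian covering by $\Sigma\times\mathbb{R}$, where $\Sigma$ is a component of a level set of $u$. The Gauss curvature of $\Sigma$ is $R_N/2$, and the geodesic curvature of $\partial\Sigma$ is $H_{\partial N}$.
\end{lemma}

\begin{proof}
The unit vector field $\alpha/|\alpha|$ is parallel and tangent to $\partial N$, so its flow is complete and consists of isometries. This flow identifies the covering space $\{(x,t)\in N\times\mathbb{R}: u(x)=t\bmod 1\}$ isometrically with $\Sigma_0\times\mathbb{R}$. Take one component. The curvature formulas are those of a product.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bdry.cor}]
Here $\mathcal{S}=0$, so $h=\alpha=du$. Apply Lemmas \ref{cs.lem} and \ref{split.lem}.
\end{proof}

\section{The Thurston norm for closed and mean convex three-manifolds}\label{closed.sec}

The inequality in Theorem \ref{main.thm} is now immediate. For the rigidity statement we also need to know that $\alpha-P\alpha\neq0$, which is a consequence of the following familiar fact.

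\begin{lemma}\label{rep.lem}
Every class $\alpha\in\Lambda\cap\mathcal{S}$ is represented by a disjoint union of spheres and disks.
\end{lemma}

\begin{proof}
Let $G\subset\Lambda$ be the set of classes with such a representative, and let $A$ and $B$ be two such representatives in general position. If $A\cap B$ contains a circle, compress $A$ along an innermost disk in $B$. If it consists only of arcs, boundary-compress $A$ along an outermost half-disk in $B$. Either move preserves the class of $A$, leaves it a disjoint union of spheres and disks, and reduces the number of components of $A\cap B$. We may thus make $A$ and $B$ disjoint, which shows that $G$ is a subgroup.

Since $G$ spans $\mathcal{S}$ and $\alpha$ is integral, $m\alpha\in G$ for some integer $m\geq1$. Let $A$ be a disjoint union of spheres and disks representing $m\alpha$. Following \cite[Lemma 1]{Th}, use a collar of $A$ to write it as the regular level set $v^{-1}\{0\}$ of a map $v:N\to S^1$ in the class $m\alpha$. This map lifts through the $m$-fold covering of $S^1$, so $v=mw$ for a map $w$ in the class $\alpha$. Then $w^{-1}\{0\}$ represents $\alpha$ and is a union of components of $A$.
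\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
Put $h=\alpha-P\alpha$. Since $H_{\partial N}^-=0$, Lemma \ref{cs.lem} and \eqref{proj} give
\begin{equation}\label{chain}
4\pi\|\alpha\|_{Th}\leq\|h\|_H\|R_N^-\|_{L^2}\leq\|\alpha\|_H\|R_N^-\|_{L^2},
\end{equation}
which is \eqref{main.est}.

Suppose that equality holds and that $\alpha$ is not represented by a disjoint union of spheres and disks. Then $h\neq0$ by Lemma \ref{rep.lem}. By Lemma \ref{cs.lem}, $h$ is parallel, $R_N$ is a nonpositive constant, and $H_{\partial N}=0$. In view of Lemma \ref{split.lem}, it suffices to show that $\alpha$ itself is parallel.

If $R_N<0$, then equality in \eqref{chain} gives $\|h\|_H=\|\alpha\|_H$, so $\alpha=h$. If $R_N=0$, then $N$ is flat, because the parallel form $h$ splits it locally as a surface times a line. Moreover, the second fundamental form of $\partial N$ is trace-free and has $h$ in its kernel, so it vanishes. Integrating the Bochner formula for $\alpha$ then gives
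\[
\int_N|D\alpha|^2=-\int_N\Ric(\alpha,\alpha)-\int_{\partial N}\langle\alpha,D_\alpha\nu\rangle=0.\qedhere
\]
\end{proof}

\begin{remark}
As noted in \cite{BS}, for closed $N$ the infimum of the right side of \eqref{main.est} over all metrics is $4\pi\|\alpha\|_{Th}$. The construction is that of \cite{KM} and \cite[Section 3]{St}. Choose a norm-minimizing surface $\Sigma$ in $\alpha$. Give its components of negative Euler characteristic metrics of curvature $-1$, and give its spheres and tori metrics of nonnegative curvature and total area at most $\varepsilon$. Insert a product neck $\Sigma\times[0,r]$, keeping the metric elsewhere independent of $r$. Then
\[
\|R_N^-\|_{L^2}^2=8\pi r\|\alpha\|_{Th}+C_\varepsilon,\qquad \|\alpha\|_H^2\leq\frac{2\pi\|\alpha\|_{Th}+\varepsilon}{r},
\]
where the second bound comes from the map to $S^1$ that is linear along the neck and constant outside it. Now let $r\to\infty$ and then $\varepsilon\to0$.
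\end{remark}

\end{document}
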